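# A Short Proof of the Power of Two in Token Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a token system, agents pay for service with an artificial currency that they earn by serving others. Ashlagi, Kerimov, Tamuz, and Zhao showed that such a system is stable when each request goes to the poorer of two random agents. They bounded the long-run probability that a balance exceeds $M$ in absolute value by $5/M$. A second, longer argument gave $O(a^M)$ for every $a>2/3$, with a constant that may depend on the number of agents. This paper derives stability and both bounds from one short induction. The potential is the product of two exponential averages, and its drift is controlled by a one-line inequality among three numbers. The resulting bound is explicit, holds at every time, and does not depend on the number of agents. We also use it to obtain the large market bound without differential equations.

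## 1. Introduction

Tokens let a community keep track of favors when money cannot change hands. A kidney exchange platform, for instance, can use them to record what each hospital has contributed and received. Such a record supports cooperation only while balances stay moderate, and in a thin market the platform has little freedom to keep them so.

Ashlagi, Kerimov, Tamuz, and Zhao (2024), henceforth AKTZ, found that very little freedom is enough. In their model, one of $n$ agents asks for service in each period, $d$ random agents are available, and the poorest of these earns a token from the requester. Their main result (Theorem 1 there) is that with symmetric agents and $d\ge2$ the system is stable, and a balance exceeds $M$ in absolute value with long-run probability below $5/M$. Their Theorem 2 refines the tail to $O(a^M)$ for each $a>2/3$, with an unspecified constant that may depend on $n$. This paper gives a single proof of both, about a page long.

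**Overview of results.** We prove stability together with the bound
$$\mathbb P(|s_i^t|>M)\le \frac{4a-2}{3a-2}\,a^{M+1},\qquad \tfrac23<a<1,$$
where $s_i^t$ is the balance of agent $i$ at time $t$. The bound holds for all $n$ and $t$, and at $a=3/4$ it is below $4/M$. As a supplement, we show that the steady-state tail has a limit as $n\to\infty$, and that this limit is at most $d^{-M}$. This contains Theorem 3 of AKTZ.

**Techniques.** AKTZ prove stability with the potential $\sum_i s_i^2$. That argument is elementary, but it bounds a time average of first moments and yields only the $1/M$ tail. For exponential decay they start again with $\sum_i e^{\lambda s_i}$. They obtain a negative drift for $|\lambda|$ of order $1/n$, and then enlarge $|\lambda|$ by splitting on the median balance and bounding each tail in terms of the other.

We give agent $i$ the weight $\theta^{s_i}$, where $\theta=1/a$, and track the *mean ratio of the weights of two random agents*. The effect of choice on this ratio can be read off from three independent draws. The estimate is the same in every state, so there are no cases, and it reaches every $a>2/3$ directly. An induction then bounds the expected ratio at each time. No time averaging or bootstrap is needed. The only outside result used is the basic limit theorem for Markov chains, which turns the tail bound into stability.

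**Related literature.** The model of AKTZ builds on Johnson et al. (2014) and Kash et al. (2015). Sentenac et al. (2026) characterize stability under general compatibility constraints, using a quadratic potential and a decomposition over subsets of agents. They report that concurrent work of Kerimov treats asymmetric agents by a related quadratic argument and studies stationary tails. They also report equilibrium bounds of Olesker-Taylor, Sauerwald, and Zanetti for a similar process on regular graphs. We have not seen these last two works.

The closest methods come from two-choice load balancing (Azar et al. 1999). The two exponential averages used below are due to Peres et al. (2015), who take their *sum* as the potential; see also Los and Sauerwald (2023). Berenbrink et al. (2025) extend that analysis to random deletions and obtain exponential moments that are uniform in $n$, for a small exponent. These analyses sort the loads and offset growth in one average against decline in the other. Our contribution is to take the *product*, for which Lemma 1 replaces that work. We know of no earlier use of the product for this purpose.

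In the large market, the doubly exponential profile goes back to Mitzenmacher (1996) and Vvedenskaya et al. (1996), and AKTZ computed it for this model. Locating limits of stationary laws with a Lyapunov function of the limiting dynamics is also an established method (e.g., Antunes et al. 2008).

**Notation.** The $i$th unit vector of $\mathbb Z^n$ is $\mathbf e_i$, and $M$ is always a nonnegative integer. The subscript in $\mathbb P_\pi$ and $\mathbb E_\pi$ indicates that the state has law $\pi$.

## 2. Model

We use the symmetric model of AKTZ. There are $n\ge2$ agents, whose balances $s^t\in\mathbb Z^n$ start from $s^0=0$. In each period, $d$ available agents are drawn uniformly and independently, with replacement. The *provider* $j$ is an available agent with the lowest balance, with ties resolved uniformly at random. The *requester* $k$ is uniform and independent of everything else. Then
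$$s^{t+1}=s^t+\mathbf e_j-\mathbf e_k.$$
We view this as a *credit* to $j$ followed by a *debit* to $k$. When $j=k$, the two cancel.

The process is a Markov chain on the integer vectors with zero sum. In every state, each pair $(j,k)$ has probability at least $n^{-d-1}$, so the chain is irreducible and aperiodic. By symmetry, all coordinates of $s^t$ have the same law.

**Stability.** The system is *stable* if the chain has a stationary distribution. AKTZ interpret this through two conditions:

- **(C1)** For some function $f$ tending to zero, $\mathbb P(|s_i^t|>M)<f(M)$ for all agents $i$ and all large $t$.
- **(C2)** The chain returns to $0$ in finite expected time.

We use the following textbook fact (Norris 1997, §§1.7–1.8). For an irreducible aperiodic chain on a countable set, either $\mathbb P(s^t=s)\to0$ for every state $s$, or there is a unique stationary distribution $\pi$. In the second case, the law of $s^t$ converges to $\pi$ and all expected return times are finite.

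## 3. The general case

Section 3.1 contains the main theorem and its complete proof. Section 3.2 applies it to large markets.

### 3.1. Stability and exponential decay

**Theorem 1.** *For all $n\ge2$ and $d\ge2$, the token system with symmetric agents is stable. For every $a\in(2/3,1)$, every agent $i$, and all $t,M\ge0$,*
$$\mathbb P(|s_i^t|>M)\le \frac{4a-2}{3a-2}\,a^{M+1}.\tag{1}$$
*In particular, (C1) holds with $f(M)=4/M$, and with $f(M)=O(a^M)$ uniformly in $n$.*

Write $\theta=1/a=1+\varepsilon$, so that $0<\varepsilon<1/2$. For any $s\in\mathbb Z^n$, define
$$u_i=\theta^{s_i},\qquad A=\frac1n\sum_{i=1}^n u_i,\qquad B=\frac1n\sum_{i=1}^n\frac1{u_i},\qquad W=W(s)=AB.$$
The next lemma is the only place where the proof uses $d\ge2$.

**Lemma 1.** *In any fixed state, the provider $j$ satisfies $\mathbb E[u_j]\le A$ and*
$$\mathbb E\big[Bu_j-A/u_j\big]\le 1-W.$$

*Proof of Lemma 1.* Let $x,y,z$ be independent uniform draws from the list $u_1,\dots,u_n$, and set $p=\min(x,y)$ and $q=\min(y,z)$. Then
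$$\frac pz-1\;\le\; p\Big(\frac1q-\frac1y\Big)\;\le\;\frac xq-\frac xy.$$
The first inequality uses $q\le z$ and $p\le y$. The second uses $p\le x$ and $q\le y$. Since $p$ is independent of $z$, and $q$ is independent of $x$, taking expectations gives
$$B\,\mathbb E[p]-1\le A\,\mathbb E[1/q]-W.$$
The provider's weight is at most the smaller weight of the first two available agents. Hence $\mathbb E[u_j]\le\mathbb E[p]\le A$ and $\mathbb E[1/u_j]\ge\mathbb E[1/q]$, and the lemma follows. ∎

*Proof of Theorem 1.* Put $c=\varepsilon/(\theta n)$ and $C=1/(1-2\varepsilon)$. We show by induction that
$$\mathbb E[W(s^t)]\le C\quad\text{for all }t\ge0.\tag{2}$$

A credit to agent $i$ raises $A$ by $c\theta u_i$ and lowers $B$ by $c/u_i$. A debit lowers $A$ by $cu_i$ and raises $B$ by $c\theta/u_i$. Multiplying out and dropping the negative cross term gives, for every $s\in\mathbb Z^n$,
$$W(s+\mathbf e_i)\le W+c\,(\theta Bu_i-A/u_i),\qquad W(s-\mathbf e_i)\le W+c\,(\theta A/u_i-Bu_i).$$
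Average the first inequality over the provider, using Lemma 1 and $\theta=1+\varepsilon$. Average the second over the uniform requester. The result is
$$\mathbb E[W(s+\mathbf e_j)]\le(1-c+c\varepsilon)W+c,\qquad \mathbb E[W(s-\mathbf e_k)]\le(1+c\varepsilon)W.$$

Now $W(s^0)=1\le C$. If (2) holds at time $t$, then after the credit the expected potential is at most
$$(1-c+c\varepsilon)C+c=(1-c\varepsilon)C.$$
The requester is independent of the state after the credit, so
$$\mathbb E[W(s^{t+1})]\le(1+c\varepsilon)(1-c\varepsilon)C\le C.$$
This proves (2).

The balances in $s^t$ sum to zero, so $A,B\ge1$ by the AM–GM inequality, and therefore $A+B\le1+W$. By symmetry,
$$\mathbb E\big[\theta^{|s_i^t|}\big]\le\mathbb E[A+B]\le1+C=\frac{4a-2}{3a-2}.$$
Markov's inequality gives (1). At $a=3/4$ the bound is $3(3/4)^M$. This is less than $4/M$ for $M\ge1$, because $M(3/4)^M$ takes its largest value, $81/64$, at $M=3$ and $M=4$.

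Finally, choose $M$ with $3n(3/4)^M\le1/2$. At every time, $s^t$ lies in the finite set $\{-M,\dots,M\}^n$ with probability at least $1/2$. The probabilities $\mathbb P(s^t=s)$ therefore cannot all tend to zero. So the system is stable, and (C2) holds. ∎

### 3.2. Stability in the large

Fix $d\ge2$, and let $\pi$ be the stationary distribution with $n$ agents. It is symmetric in the agents, and letting $t\to\infty$ in (1) gives
$$\mathbb P_\pi(|s_1|>M)\le3(3/4)^M\quad\text{for all }n.\tag{3}$$
In the limit of many agents, the rate improves.

**Theorem 2.** *For every $M\ge0$, the limit $\lim_{n\to\infty}\mathbb P_\pi(|s_1|\le M)$ exists and is at least $1-d^{-M}\ge1-2^{-M}$.*

AKTZ approach this limit through Kurtz's theorem, which concerns finite time horizons. The uniform bound (3) lets us stay in the steady state, so the limits in $t$ and $n$ never have to be exchanged. The following lemma is proved in the Appendix.

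**Lemma 2.** *As $n\to\infty$, the law of $s_1$ under $\pi$ converges to that of an integer random variable $N$ with $\mathbb E[N]=0$ and $\mathbb P(N\ge m)=\exp(-\lambda d^m)$ for all $m\in\mathbb Z$. Here $\lambda>0$ depends only on $d$.*

*Proof of Theorem 2.* The variable $N$ has the law of $\lfloor\log_d(T/\lambda)\rfloor$, where $T$ is exponential with mean one. Hence $\mathbb E[N]=0$ implies $0\le\mathbb E[\log_d(T/\lambda)]\le1$. Since $\mathbb E[\ln T]=-\gamma$, where $\gamma$ is Euler's constant, we get
$$\kappa/d\le\lambda\le\kappa,\qquad \kappa=e^{-\gamma}\in(0.56,\,0.57).$$
The inequalities $1-e^{-x}\le x$ and $e^{-x}\le1/(ex)$ for $x>0$ give
$$\mathbb P(|N|>M)=1-\exp(-\lambda d^{-M})+\exp(-\lambda d^{M+1})\le d^{-M}\Big(\lambda+\frac1{e\lambda d}\Big).$$
The last factor is convex in $\lambda$. At $\lambda=\kappa/d$ it is at most $\kappa/2+1/(e\kappa)<0.95$. At $\lambda=\kappa$ it is at most $\kappa+1/(2e\kappa)<0.9$. So it is below $1$ on the whole interval. ∎

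## 4. Final remarks

One induction on the mean ratio of weights gives stability, the $1/M$ bound, and exponential decay. It also covers a thinner market, which AKTZ analyze for two agents. Suppose that two available agents are drawn with probability $\beta>0$, and only one otherwise. A uniform provider makes the left side of the display in Lemma 1 zero, so the lemma holds with $\beta(1-W)$ on the right. The induction then goes through with $C=\beta/(\beta-2\varepsilon)$ for any $0<\varepsilon<\beta/2$. This system is therefore stable for every $n$, with an exponential tail that is uniform in $n$.

AKTZ conjecture that (C1) holds with $f(M)=2^{-M}$ for every finite $n$. Our argument requires $a>2/3$ and does not settle that conjecture.

## Appendix: Proofs from Section 3.2

Nothing in this appendix is needed for Theorem 1. Let $s$ have law $\pi$, and let $z_m$ be the fraction of agents whose balance is at least $m$.

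**Lemma 3.** *For each $m\in\mathbb Z$, $z_m-z_{m-1}^d\to0$ in probability as $n\to\infty$.*

*Proof of Lemma 3.* Define $g_m(x)=x^{d^{-m}}$ on $[0,1]$, and put
$$\xi_m=g_m(z_m),\qquad H(s)=n\sum_{m\in\mathbb Z}\int_0^{z_m}g_m(x)\,dx.$$
The integral is at most $d^m$ for $m\le0$, and at most $z_m$ for $m\ge1$. So $0\le H\le2n+\sum_i|s_i|$, and $H$ is integrable by (3). By stationarity, its change $\Delta$ over one period has mean zero.

Let $X=s_k$ and $Y=s_j$ be the balances of the requester and the provider. If $j=k$, which has probability $1/n$, then $\Delta=0$. Otherwise the credit raises $z_{Y+1}$ by $1/n$, and the debit lowers $z_X$ by $1/n$. In that case the mean value theorem gives
$$\Delta=g_{Y+1}(y)-g_X(x)$$
for some $x,y\in[0,1]$ within $1/n$ of $z_X$ and $z_{Y+1}$, respectively.

Each $g_m$ is uniformly continuous. Also, $X$ and $Y$ are tight as $n$ varies, by (3) and the union bound $\mathbb P_\pi(|Y|>M)\le d\,\mathbb P_\pi(|X|>M)$. Hence $\Delta+\xi_X-\xi_{Y+1}\to0$ in probability. This quantity is at most $2$ in absolute value, so
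$$\mathbb E_\pi[\xi_X-\xi_{Y+1}]\to0.\tag{4}$$

Given $s$, the events $\{X\ge m\}$ and $\{Y+1\ge m\}$ have probabilities $z_m$ and $z_{m-1}^d$. Write $\xi_\ell=1+\sum_{m\le\ell}(\xi_m-\xi_{m-1})$, a sum with finitely many nonzero terms, and note that $\xi_{m-1}=g_m(z_{m-1}^d)$. Then
$$\mathbb E[\xi_X-\xi_{Y+1}\mid s]=\sum_{m\in\mathbb Z}\big(z_m-z_{m-1}^d\big)\big(g_m(z_m)-g_m(z_{m-1}^d)\big).$$
Every term is nonnegative, so by (4) each tends to zero in mean. As $g_m$ is continuous and strictly increasing, $(x-y)(g_m(x)-g_m(y))$ is bounded away from zero on the compact set $\{(x,y)\in[0,1]^2:|x-y|\ge\delta\}$, for each $\delta>0$. The lemma follows. ∎

*Proof of Lemma 2.* The space $[0,1]^{\mathbb Z}$ is compact, so every subsequence of values of $n$ has a further subsequence along which $z=(z_m)$ converges in law. Let $\zeta$ be such a limit. By Lemma 3, almost surely $\zeta_m=\rho^{d^m}$ for all $m$, where $\rho=\zeta_0$ is possibly random.

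The sum
$$S_L(z)=\sum_{m=1}^L(z_m+z_{1-m}-1)$$
is the average balance after each balance is clipped to $[-L,L]$. The unclipped average is zero, so (3) gives
$$\mathbb E_\pi|S_L(z)|\le\sum_{M\ge L}\mathbb P_\pi(|s_1|>M)\le12(3/4)^L.$$
Since $S_L$ is bounded and continuous, the same bound holds for $\mathbb E|S_L(\zeta)|$. It is summable in $L$, so $S_L(\zeta)\to0$ almost surely. That is,
$$\sum_{m\ge1}\big(\rho^{d^m}+\rho^{d^{1-m}}-1\big)=0.\tag{5}$$

This rules out $\rho=0$ and $\rho=1$. On $(0,1)$ the series converges and is strictly increasing in $\rho$. So $\rho$ almost surely equals its unique root, which we write as $e^{-\lambda}$, whichever subsequence was chosen. Consequently,
$$\mathbb P_\pi(s_1\ge m)=\mathbb E_\pi[z_m]\to\exp(-\lambda d^m)\quad\text{for every }m\in\mathbb Z.$$
These limits are the tails of a probability law on $\mathbb Z$, and (5) says that its mean is zero. ∎
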